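\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\fa}[1]{f\langle #1\rangle}
\newcommand{\ga}[1]{g\langle #1\rangle}
\newcommand{\dist}{\vec d}

\title{The edit distance between two-way transducers is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study containment of transducers up to an unknown number of edits in the output. We show that the number of edits required is computable, and in particular that its finiteness is decidable, when the first transducer is any two-way non-deterministic transducer and the second one is finite-valued. Such results were known only for one-way transducers. Our method also covers MSO transductions from trees to words. It rests on a characterization: two regular functions are at bounded edit distance if and only if every fixed word occurs nearly as often in output prefixes of equal length. As a consequence, the edit distance between two regular functions is either bounded or grows linearly with the input.
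\end{abstract}

\section{Introduction}

Equivalence is a coarse tool for comparing transducers. It is undecidable for one-way non-deterministic machines \cite{Griffiths}. Where it is decidable, as for deterministic two-way machines \cite{Gurari}, it does not distinguish a misplaced separator from an unrelated output. Two ways of saying that transducers behave \emph{similarly} have been developed. Both ask whether some constant bounds a discrepancy over all inputs.

The first fixes the output and lets its \emph{origins} \cite{Bojanczyk} move, under the control of a resynchronizer \cite{FJLW16,BMPP,BKMPP}. Kuperberg and Martens \cite{KM} showed that a bounded regular resynchronizer exists exactly when there is a uniform bound on the number of origins moved across any input position. They deduced that its existence is undecidable, even for one-way transducers.

The second ignores origins and lets the \emph{output} change by a bounded number of insertions, deletions and substitutions. Aiswarya, Manuel and Sunny \cite{AMS} proved that the resulting edit distance is computable for functional one-way transducers. Mathew and Sunny \cite{MS} treated finite-valued one-way transducers, and approximate versions of other problems on one-way transducers are solved in \cite{FJMS}.

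These results use the fact that two one-way machines can be run side by side, which reduces the problem to conjugacy of the outputs of loops \cite{AMSconj}. This fails in the two-way model, where resynchronizers are studied. There, one loop of the input contributes to several places in each output, and letters with the same index in the two outputs can have distant origins. To our knowledge, decidability of bounded edit distance was not known even for deterministic two-way transducers.

We settle this problem. The table gives the status of the edit distance, with the left column describing the containing transducer.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{} & one-way & two-way & MSO, trees to words\\
\hline
functional & computable \cite{AMS} & \textbf{computable} & \textbf{computable}\\
\hline
finite-valued & computable \cite{MS} & \textbf{computable} & \textbf{computable}$^*$\\
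\hline
unrestricted & uncomputable & uncomputable & uncomputable\\
\hline
\end{tabular}

\smallskip
{\small Bold entries are new. $^*$When given as a finite union of functions.}
\end{center}

To obtain this, we show that an unbounded distance always has a simple cause (Theorem~\ref{thm:char}): some fixed \emph{pattern} occurs much more often in a prefix of one output than in the prefix of the same length of the other. The main tool is a \emph{swap test}. It inserts two loops in the input, in both possible orders, and finds a window where one output notices the swap and the other does not. As a by-product, we get a gap theorem: regular functions at distance $o(n)$ on inputs of size $n$ are at bounded distance.

Several ingredients are borrowed. Counting output positions through Parikh's theorem follows \cite{Gurari,EM}. Lower bounds on edit distance by counting factors, and the greedy view of alignments, are due to Ukkonen \cite{Ukk92,Ukk85}. Treating periodic and non-periodic parts of the output separately is also central in \cite{FJLW23}, and Lemma~\ref{lem:conj} is a variant of the common witness argument of \cite{AMSconj}.

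\subsection*{Notations}
We write $[i,j]$ and $[i,j)$ for intervals of integers. For a word $v$, we write $v_t$ for its letter of index $t\geq1$ and $v[I]$ for its factor on an interval $I$. The words $st$ and $ts$ are \emph{conjugate}. The \emph{root} of a non-empty word is the shortest word of which it is a power. We use the theorem of Fine and Wilf \cite{FW} in this form: if $\alpha,\beta$ are non-conjugate roots, then no word of length $|\alpha|+|\beta|$ is a factor of both $\alpha^\omega$ and $\beta^\omega$.

\section{Transductions}

\subsection{Two-way transducers}

A \emph{two-way non-deterministic transducer} (2NT) is a finite automaton whose head moves in both directions on the input word, and whose transitions append words to an output tape; see \cite{KM} for details. One-way transducers (1NTs) are a special case. We write $T(u)$ for the set of outputs of the accepting runs of $T$ on $u$. The transducer is \emph{finite-valued} if the size of $T(u)$ is bounded independently of $u$.

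\subsection{MSO transductions}

Our proofs use the logical presentation of transducers. An \emph{input} is a finite tree over a ranked alphabet, and $|u|$ is its number of nodes. Words are the trees in which no node has two children.

A \emph{regular function} $f$ from inputs to words is given by a finite set $C$ of copies and by formulas of monadic second-order logic (MSO) \cite{CE}. A sentence defines its domain. For each $c\in C$ and each output letter $a$, a formula $\varphi_{c,a}(x)$ says that $(x,c)$ is a \emph{position} of $f(u)$ with label $a$. Formulas $\varphi_{c,c'}(x,x')$ order the positions linearly. The node $x$ is the \emph{origin} of $(x,c)$, and the rank of $(x,c)$ in this order is its \emph{index}.

On words, the regular functions are those computed by deterministic two-way transducers \cite{EH}. A \emph{non-deterministic MSO transduction} first annotates its input with arbitrary labels from a finite set, then applies a regular function. On words, these transductions are those of non-deterministic streaming string transducers \cite{AD}, so the decomposition theorem for that model reads as follows.

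\begin{theorem}[\cite{FJLMPW}]\label{thm:decomp}
A finite-valued non-deterministic MSO transduction on words is effectively a finite union of regular functions.
\end{theorem}

\subsection{Counting}

The next lemma is standard. Its proof annotates each node with the truth values of the formulas and applies Parikh's theorem \cite{Parikh} to the resulting regular tree language.

\begin{lemma}\label{lem:parikh}
Let $\varphi(\bar z)$ and $\psi_1(x,\bar z),\dots,\psi_s(x,\bar z)$ be MSO formulas. Consider the vectors $(n_1,\dots,n_s)$, where $u\models\varphi(\bar z)$ and $n_i$ is the number of nodes $x$ with $u\models\psi_i(x,\bar z)$. They form an effectively semilinear set.
\end{lemma}

The size of $u$, the length of $f(u)$, the index of a position, and the number of occurrences of a fixed word up to a position are all sums of such counts. We can therefore guess a bounded number of positions in several outputs and impose Presburger constraints on these quantities.

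\section{Edit distance}

\subsection{Definition}

The \emph{edit distance} $d(v,v')$ is the least number of insertions, deletions and substitutions of letters turning $v$ into $v'$.

\begin{definition}
For two transductions $T_1,T_2$, let
$$\dist(T_1,T_2)=\sup_u\ \sup_{v\in T_1(u)}\ \min_{v'\in T_2(u)} d(v,v'),$$
with $\min\emptyset=\infty$. Their \emph{edit distance} is the maximum of $\dist(T_1,T_2)$ and $\dist(T_2,T_1)$.
\end{definition}

Classical containment is the case $\dist(T_1,T_2)=0$. Containment up to an unknown number of edits is the case $\dist(T_1,T_2)<\infty$.

\begin{example}
On input $u_1\#\cdots u_n\#$, two deterministic two-way transducers output the mirror image of each $u_i$. One prints $\#$ after each of them and the other before. Their edit distance is $2$.
\end{example}

A fixed bound is easy to test. The following lemma is proved in Appendix~\ref{ap:fixed}.

\begin{lemma}\label{lem:fixed}
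Given $k\in\N$ and regular functions $f,g_1,\dots,g_r$ with the same domain, it is decidable whether $\min_i d(f(u),g_i(u))\leq k$ for all $u$.
\end{lemma}

\subsection{Bad intervals}

Let $v,v'$ be two words. An interval $I\subseteq[1,\min(|v|,|v'|)]$ is \emph{$k$-bad} if for every shift $s\in[-k,k]$ there is a $t$ with $t,t+s\in I$ and $v_t\neq v'_{t+s}$. This notion is symmetric in $v$ and $v'$, and it implies $|I|>k$.

\begin{lemma}\label{lem:bad}
If $d(v,v')>\big||v|-|v'|\big|+2k(k+1)$, then there are $k$ disjoint $k$-bad intervals.
\end{lemma}
\begin{proof}
Cut $[1,\min(|v|,|v'|)]$ from left to right into shortest $k$-bad intervals, followed by a remainder that is not $k$-bad. Suppose that this gives at most $k$ pieces in all. A piece $I$ is not $k$-bad once its last index is removed, so $v[I]$ and $v'[I]$ have a common factor of length at least $|I|-k-1$. Hence $v$ and $v'$ have a common subsequence of length at least $\min(|v|,|v'|)-k(k+1)$, which contradicts the hypothesis.
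\end{proof}

\subsection{Patterns}

A \emph{pattern} is a non-empty word $w$ over the output alphabet. Let $N_w(v,t)$ be the number of occurrences of $w$ in $v$ that start at an index at most $t$. The \emph{discrepancy} of $w$ is
$$\Delta_w(v,v')=\max_{t\in\N}\big|N_w(v,t)-N_w(v',t)\big|.$$
If the numbers of occurrences of $w$ starting in some interval differ by $2h$ between $v$ and $v'$, then $\Delta_w(v,v')\geq h$.

\begin{lemma}\label{lem:lower}
We have $\Delta_w(v,v')\leq(|w|+1)\,d(v,v')$.
\end{lemma}
\begin{proof}
One edit destroys at most $|w|$ occurrences and creates at most $|w|$. It moves the others by at most one index, so it changes $N_w(\cdot,t)$ by at most $|w|+1$.
\end{proof}

\begin{example}
Consider the functions mapping $u\#u'$ to $uu'$ and to $u'u$. Every pattern has almost the same total count in both outputs, but $\Delta_a=n$ on input $a^n\#b^n$. So prefixes are needed.

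The words $(a^\ell ba^\ell b)^n$ and $(a^{\ell+1}ba^{\ell-1}b)^n$ have bounded discrepancy for all patterns of length at most $\ell$, but not for $a^{\ell+1}$. So long patterns are needed too.
\end{example}

For regular functions, patterns account for every failure of boundedness.

\begin{theorem}\label{thm:char}
Let $f,g_1,\dots,g_r$ be regular functions with the same domain, and let $\delta(u)=\min_i d(f(u),g_i(u))$. The following are equivalent.
\begin{enumerate}
\item The function $\delta$ is bounded.
\item We have $\delta(u)=o(|u|)$.
\item For all patterns $w_1,\dots,w_r$, the function $\min_i\Delta_{w_i}(f(u),g_i(u))$ is bounded.
\end{enumerate}
\end{theorem}

The hard implication is $(3)\Rightarrow(1)$. Its proof starts from inputs with large distance and modifies them until a fixed pattern has large discrepancy. Section~\ref{sec:pump} describes the modifications, and Section~\ref{sec:proof} proves the theorem.

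\section{Pumping regular functions}\label{sec:pump}

A \emph{context} is a tree with one hole, and we write plugging as concatenation. For word inputs, a context is simply a factor.

Fix finitely many MSO formulas with at most two free variables, both ranging over nodes. We always include those defining the domain, the labels, the order and the \emph{successor} relation of the functions under study. By compositionality of MSO \cite{CE}, we can assign one of finitely many \emph{types} to each context or tree with at most two marked nodes, so that:
\begin{itemize}
\item the type of a composition is determined by the types of its parts;
\item the type of a marked input determines the truth of the fixed formulas at the marked nodes.
\end{itemize}
We write $[K]$ for the type of $K$, and $[K,x]$ for its type when the node $x$ is marked.

\subsection{Neutral insertions}

A \emph{site} of an input $u$ is a factorization $u=P\,B\,B'\,S$ with $[B]=[B']=e$ and $ee=e$. The contexts $B$ and $B'$ are its \emph{flanks}. A \emph{neutral insertion} at this site produces $P\,B\,Z\,B'\,S$, where $[Z]=e$. Positions with origin in $Z$ are \emph{new}, and the others are \emph{old}. The \emph{weight} of the insertion is the largest number of new positions in one of the outputs under study.

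If we mark two nodes of $u$ and leave one flank unmarked, this flank absorbs $Z$ and the type does not change. Hence the new input is in the domain, and the old positions are exactly the former ones, with the same labels and the same unary properties. The order and successor relations between two old positions are also preserved, unless one has its origin in $B$ and the other in $B'$. In particular, if the origin of an old position is outside the flanks, its index grows by the number of new positions preceding it.

An insertion can still rearrange long parts of the output coming from the flanks. The next lemma says that a well-placed insertion does no harm.

\begin{lemma}\label{lem:stable}
Let $D(u)$ be either $d(f(u),g(u))$ or $\Delta_w(f(u),g(u))$. In the second case, assume that the fixed formulas include, for both functions, ``an occurrence of $w$ starts at this position''. For all $h,n$ there are $h',\mu$ with the following property. If $D(u)\geq h'$, then there is a set $E$ of at most $\mu$ nodes of $u$ such that every neutral insertion of weight at most $n$ whose flanks avoid $E$ gives an input $u'$ with $D(u')\geq h$.
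\end{lemma}
\begin{proof}
For $\Delta_w$, take $h'=h+2n$ and an index $t$ achieving the maximum. Put in $E$ the origins of the positions of index $t$ in the two outputs, when they exist. After the insertion, the index of such a position and the number of occurrences up to it have each grown by at most $n$. If an output is shorter than $t$, the same holds for its length and its total number of occurrences. So $N_w(\cdot,t)$ changes by at most $n$ on each side.

For $d$, take $k=h+2n$ and $h'=h+n+2k(k+1)$. If the output lengths differ by at least $h+n$, take $E=\emptyset$. Otherwise Lemma~\ref{lem:bad} gives $k$ disjoint $k$-bad intervals. For each interval and each shift in $[-k,k]$, select a mismatching pair of positions, and put their origins in $E$.

In each output, the insertion adds to the indices of the selected positions a non-decreasing amount between $0$ and $n$. Thus, for at least $k-2n=h$ of the intervals, this amount is constant on the interval in both outputs. Each of these intervals still provides a mismatch for every shift in $[-h,h]$, and their selected positions in $f(u')$ span disjoint factors. An alignment with fewer than $h$ edits would leave one of these factors untouched. It would then match this factor with a constant shift in $[-h,h]$, which is impossible.
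\end{proof}

\subsection{Systems of blocks}

\begin{definition}
An \emph{$f$-system} of length $\ell$ in $u$ is a factorization $u=P\,B_1\cdots B_\ell\,S$, together with positions $p_j=(x_j,c)$ of $f(u)$ with $x_j\in B_j$, called its \emph{marks}. We require that there be an idempotent type $e$ and a type $\tau$ with
$$[P]e=[P],\qquad e[S]=[S],\qquad [B_j]=e,\qquad [B_j,x_j]=\tau=e\tau e\quad\text{for all }j.$$
A \emph{joint system} consists of an $f$-system with marks $p_j$ and a $g$-system with marks $q_j$ on the same factorization, such that $p_j$ and $q_j$ have the same index for all $j$.
\end{definition}

The \emph{class} of a system consists of the types and copies in this definition. There are finitely many classes. A \emph{block} of the class is any context with a marked node (two for a joint class) that has the prescribed types. If we replace $B_1\cdots B_\ell$ by any non-empty sequence of blocks, the input stays in the domain and the marks are still positions. In particular, inserting blocks between $B_j$ and $B_{j+1}$ is a neutral insertion. We call this site $j$.

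Systems are easy to find, by a Ramsey argument given in Appendix~\ref{ap:ramsey}.

\begin{lemma}\label{lem:extract}
For every $\ell$ there is an $N$ such that the following holds.
\begin{enumerate}
\item Among any $N$ positions of $f(u)$, some $\ell$ are the marks of an $f$-system.
\item Suppose $u=P\,K_1\cdots K_N\,S$, and each $K_i$ contains the origins of a position of $f(u)$ and a position of $g(u)$ with equal indices. Then $\ell$ of these pairs are the marks of a joint system.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
Fix a class. Consider an input $P\,B_1\cdots B_\ell\,S$ where the $B_j$ are blocks of this class and $P,S$ have the prescribed types.
\begin{enumerate}
\item The marks occur in the output in the order $1,\dots,\ell$ or in the reverse order, depending only on the class.
\item The output factor between the marks of two consecutive blocks has all its origins in these two blocks, and depends only on them.
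\item The index of the mark of $B_j$ has the form $\sum_{l<j}a(B_l)+\sum_{l>j}b(B_l)+\kappa(P,B_j,S)$, where the functions $a,b,\kappa$ take values in $\N$ and depend only on the class.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a position with origin $x\in B_l$ and a mark $p_j$ with $j>l$. With these two nodes marked, the input has type $[P][B_l,x]\tau[S]$, since every other block is absorbed by $[P]$, $\tau$ or $[S]$. The order of the two positions therefore depends neither on $j$ nor on the other blocks. The same holds for $j<l$, and for origins in $P$ or $S$.

This gives the first item. It gives the third one by counting the positions that precede $p_j$ according to their origin. It also shows that a position with origin outside $B_jB_{j+1}$ is on the same side of $p_j$ and $p_{j+1}$. Finally, the labels and the order of positions with origin in $B_jB_{j+1}$ do not depend on the other blocks, which are absorbed by $[P]$ and $[S]$.
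\end{proof}

From now on we list blocks in the order in which their marks occur in the output. Whether this is top-down or bottom-up in the input plays no role. In a joint system the two orders agree, because the indices do. We write $\fa{B,B'}$ for the factor from the mark of $B$, included, to the mark of the next block $B'$, excluded. It is non-empty. We define $\ga{B,B'}$ in the same way.

\subsection{The swap test}\label{sec:swap}

In each class, fix a block $O$. A \emph{loop} is a sequence of blocks $V=O\,B_1\cdots B_s$ with $s\geq0$. Its output is
$$\fa V=\fa{O,B_1}\fa{B_1,B_2}\cdots\fa{B_s,O},$$
which is $\fa{O,O}$ if $s=0$. We have $\fa{VV'}=\fa V\fa{V'}$.

Let $\alpha$ be the root of $\fa O$. The class is \emph{$f$-periodic} if $\fa V\in\alpha^*$ for every loop $V$. In that case, in any system of the class, the output between the first and last marks is a factor of $\alpha^\omega$.

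Otherwise the class is \emph{$f$-aperiodic}. Take $V$ with $\fa V\notin\alpha^*$, and set $V_1=O$ and $V_2=OV$. The word $\fa{V_2}$ begins with $\alpha$ and is not in $\alpha^*$, so its root $\beta$ is not conjugate to $\alpha$. The \emph{test pattern} of the class is the prefix $w$ of $\alpha^\omega$ of length $|\alpha|+|\beta|$. It does not occur in $\beta^\omega$.

Given $h\in\N$, choose $m_1,m_2$ such that $\fa{V_1}^{m_1}$ and $\fa{V_2}^{m_2}$ have the same length $L$, with $(L-|w|)/|\alpha|-|w|\geq4h$. Set
$$Z=V_1^{m_1}V_2^{m_2}O,\qquad Z'=V_2^{m_2}V_1^{m_1}O.$$
These sequences consist of the same blocks, and both begin and end with $O$.

An \emph{$h$-test} at a site of a system produces two inputs $u'$ and $u''$, by inserting $XZX'$ and $XZ'X'$ respectively. Here $X,X'$ are sequences of blocks, possibly empty. The \emph{window} of the test is the interval $F$ of indices from the first $f$-mark of $Z$, included, to its last one, excluded. It has length $2L$, and by Lemma~\ref{lem:local} it is the same for $Z'$. The test \emph{succeeds} if $F$ lies within both $g(u')$ and $g(u'')$, and $g(u')[F]=g(u'')[F]$.

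\begin{lemma}\label{lem:swap}
If an $h$-test succeeds, then $\Delta_w\geq h$ on $u'$ or on $u''$.
\end{lemma}
\begin{proof}
Count the occurrences of $w$ that start in the first half of $F$. There are at least $(L-|w|)/|\alpha|$ of them in $f(u')$, and at most $|w|$ in $f(u'')$. Their number is the same in $g(u')$ and $g(u'')$. So on one of the two inputs, the counts for $f$ and $g$ differ by at least $2h$.
\end{proof}

We need one more fact on words, proved in Appendix~\ref{ap:conj}.

\begin{lemma}\label{lem:conj}
Let $A,B$ be non-empty words with non-conjugate roots, and let $A',B'$ be conjugates of $A,B$ respectively. Suppose that $A^mB^mC$ and $A'^mB'^mC'$ are conjugate for all $m$. Then there is an $s$ with $|s|<|A|+|B|$ such that $C_t=C'_{t+s}$ whenever $t,t+s\in[1,|C|]$.
\end{lemma}

\section{From large distance to large discrepancy}\label{sec:proof}

\subsection{One pair of functions}

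In this subsection, $d$ and $\Delta_w$ are applied to the outputs of two fixed regular functions $f,g$ with the same domain.

Let $(u_k)$ be a sequence of inputs. A pattern $w$ is \emph{within reach} of $(u_k)$ if each $u_k$ has a set of sites with pairwise disjoint flanks, such that:
\begin{itemize}
\item the number of these sites tends to infinity with $k$;
\item for every $h$ there is an $n$ such that, for all large $k$, each of these sites admits a neutral insertion of weight at most $n$ after which $\Delta_w\geq h$.
\end{itemize}
The freedom in the choice of the site is what will let us handle several functions $g_i$.

\begin{proposition}\label{prop:main}
Suppose that $d$ tends to infinity along $(u_k)$. Then there are a subsequence and a pattern $w$ such that either $\Delta_w$ tends to infinity along the subsequence, or $w$ is within reach of it.
\end{proposition}

\begin{proof}
We pass to subsequences without changing notation, and ``constant'' means independent of $k$. If the difference of the output lengths is unbounded, then some letter has unbounded discrepancy and we are done. Otherwise, by Lemma~\ref{lem:bad}, we may assume that the outputs on $u_k$ have $k$ disjoint $k$-bad intervals.

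Call a system in $u_k$ \emph{wide} if the indices $i_1<i_2<\cdots$ of its marks are at most the lengths of both outputs, and each $[i_j,i_{j+1})$ contains a $k$-bad interval. In particular $i_{j+1}-i_j>k$. Each time we extract systems with Lemma~\ref{lem:extract}, their lengths tend to infinity with $k$, and we pass to a subsequence on which their class is constant.

We only use sites $j$ with $2\leq j\leq\ell-2$, where $\ell$ is the length of the system. Any set of such sites contains a subset of at least half its size with disjoint flanks. By Lemma~\ref{lem:local}, a test of weight at most $n$ at site $j$ raises the index of each old mark by at most $n$, so its window satisfies
\begin{equation}\label{eq:window}
F\subseteq[i_j,\,i_{j+1}+n).
\end{equation}

\medskip\noindent\textbf{The periodic case.}
Suppose that there are constant roots $\alpha,\beta$ and, for each $k$, a $k$-bad interval $I$ such that $f(u_k)[I]$ is a factor of $\alpha^\omega$ and $g(u_k)[I]$ is a factor of $\beta^\omega$. If $\alpha$ and $\beta$ were conjugate, some shift smaller than $|\alpha|$ would give no mismatch in $I$, which is impossible for large $k$. So they are not conjugate. The prefix $w$ of $\alpha^\omega$ of length $|\alpha|+|\beta|$ then occurs many times in $f(u_k)[I]$ and never in $g(u_k)[I]$. Hence $\Delta_w$ tends to infinity, and we are done.

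\medskip\noindent\textbf{Step 1: an aperiodic system.}
Apply Lemma~\ref{lem:extract} to the positions of $f(u_k)$ at the left ends of the bad intervals. This gives wide $f$-systems. If their class is $f$-periodic, apply the lemma again, to the positions of $g(u_k)$ with the same indices as their marks. This gives wide $g$-systems. If their class is $g$-periodic, we are in the periodic case.

Exchanging $f$ and $g$ if necessary, we may thus assume that we have wide $f$-systems of an $f$-aperiodic class.

\medskip\noindent\textbf{Step 2: bringing the origins together.}
Let $W_j$ be the set of positions of $g(u_k)$ with index in $[i_{j-1},i_{j+2}]$. Call site $j$ \emph{remote} if no position of $W_j$ has its origin in $B_j$ or $B_{j+1}$.

Perform an $h$-test with empty $X,X'$ at a remote site. Its weight is bounded by some $n$ depending only on $h$. The positions of $W_j$ keep their labels and remain consecutive, so their indices all grow by the same amount, which is at most $n$. This amount is the same for $Z$ and $Z'$. Indeed, the number of positions of an inserted block that precede $W_j$ does not depend on the place of this block, since the flanks absorb the other inserted blocks.

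For $k\geq n$, the positions of $W_j$ therefore cover $F$ by~\eqref{eq:window}, and the test succeeds. So if the number of remote sites is unbounded, Lemma~\ref{lem:swap} shows that the test pattern is within reach of a subsequence.

Otherwise, the number of non-remote sites tends to infinity. For such a site $j$, choose $q\in W_j$ with origin in $B_j$ or $B_{j+1}$, and let $p$ be the position of $f(u_k)$ with the same index. By Lemma~\ref{lem:local}, the origin of $p$ lies in $B_{j-1},\dots,B_{j+2}$. Keep only non-remote sites that are at least $4$ apart. The pairs $(p,q)$ then have their origins in disjoint groups of consecutive blocks, and their indices are separated by $k$-bad intervals. Lemma~\ref{lem:extract} now gives wide \emph{joint} systems.

If their class is both $f$-periodic and $g$-periodic, we are in the periodic case. By symmetry, we assume that it is $f$-aperiodic. From now on, blocks, indices $i_j$, loops and tests refer to these joint systems and their class.

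\medskip\noindent\textbf{Step 3: offsets.}
The \emph{offset} of a block in an input is the index of its $f$-mark minus the index of its $g$-mark. All blocks of the system in $u_k$ have offset $0$. By Lemma~\ref{lem:local}, there are integers $\lambda(B)$ and $\lambda'(B)$ such that inserting a block $B$ adds $\lambda(B)$ to the offsets of all later blocks, and $\lambda'(B)$ to the offsets of all earlier ones. Let $\theta_j$ be the offset of $O$ when it alone is inserted at site $j$.

Consider an $h$-test of weight $n\leq k$ at site $j$. Let $G$ be the interval from the first $g$-mark of $Z$, included, to its last one, excluded. It is the same for $Z'$, and its length depends only on $h$. By Lemma~\ref{lem:local}, the words $g(u')$ and $g(u'')$ agree between the marks of $B_{j-1}$ and $B_{j+2}$, except on $G$. This range contains $F$ by~\eqref{eq:window}. The left ends of $F$ and $G$ differ by the offset of the first block of $Z$. Hence:
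\begin{quote}
$(*)$\quad The test succeeds if the offset of the first block of $Z$ is at least $|F|+|G|$ in absolute value.
\end{quote}
This offset equals
\begin{equation}\label{eq:offset}
\theta_j+c_h+\sum_{B\in X}\lambda(B)+\sum_{B\in X'}\lambda'(B),
\end{equation}
where $c_h$ is the contribution of the other blocks of $Z$ and depends only on $h$.

Suppose that the median of the numbers $|\theta_j|$ is unbounded as $k$ grows. Pass to a subsequence on which it tends to infinity. For each $h$ and all large $k$, the test with empty $X,X'$ succeeds at all sites where $|\theta_j|$ is at least the median, by $(*)$. So the test pattern is within reach.

We may therefore assume that there is a constant $\Theta$ such that $|\theta_j|\leq\Theta$ for at least half of the sites. We call these sites \emph{good}.

Suppose next that some block $B$ of the class has $\lambda(B)\neq0$ or $\lambda'(B)\neq0$. Take $X=B^m$ in the first case and $X'=B^m$ in the second, leaving the other sequence empty. If $m$ is large in terms of $h$ and $\Theta$, then~\eqref{eq:offset} and $(*)$ show that the test succeeds at every good site, for all large $k$. Again the test pattern is within reach.

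\medskip\noindent\textbf{Step 4: conjugacy.}
We are left with the case $\lambda=\lambda'=0$. Every copy of $O$ inserted at site $j$ now has offset $\theta_j$, and the old blocks keep offset $0$. In particular $|\fa V|=|\ga V|$ for every loop $V$.

Suppose that $\fa V$ and $\ga V$ are not conjugate for some loop $V$. Then $w=\fa V$ does not occur in $\ga V^\omega$. Inserting $V^mO$ at a good site creates the factors $w^m$ and $\ga V^m$ in the two outputs, at indices that differ by at most $\Theta$. Where the first factor lies, there start at least $m$ occurrences of $w$ in the output of $f$, and at most $\Theta+|w|$ in the output of $g$. So $w$ is within reach.

Finally, suppose that $\fa V$ and $\ga V$ are conjugate for all loops $V$. We derive a contradiction. Take a good site $j$ and the loop $V=O\,B_{j+1}B_{j+2}$. Apply Lemma~\ref{lem:conj} to the outputs of the loops $V_1^mV_2^mV$, where $V_1,V_2$ are as in Section~\ref{sec:swap}. It gives a shift $s$, smaller in absolute value than the constant $c=|\fa{V_1}|+|\fa{V_2}|$, for which $\fa V$ and $\ga V$ have no mismatch.

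The words $\fa V$ and $\ga V$ contain $\fa{B_{j+1},B_{j+2}}$ and $\ga{B_{j+1},B_{j+2}}$. These are the factors of $f(u_k)$ and $g(u_k)$ on $[i_{j+1},i_{j+2})$. They are preceded by $\fa{O,B_{j+1}}$ and $\ga{O,B_{j+1}}$. Comparing the offsets of $O$ and $B_{j+1}$ gives
$$|\fa{O,B_{j+1}}|-|\ga{O,B_{j+1}}|=-\theta_j.$$
So the shift $s-\theta_j$ gives no mismatch in $[i_{j+1},i_{j+2})$. For $k\geq c+\Theta$, this contradicts the fact that the system is wide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

The implication $(1)\Rightarrow(2)$ is clear.

For $(2)\Rightarrow(3)$, fix patterns $w_1,\dots,w_r$. By Lemma~\ref{lem:parikh}, the set
\begin{equation}\label{eq:semilinear}
\big\{(|u|,h)\ \big|\ \Delta_{w_i}(f(u),g_i(u))\geq h\text{ for all }i\big\}
\end{equation}
is effectively semilinear: for each $i$, guess an index $t$ and the last position of index at most $t$ in each of the two outputs. If $h$ is unbounded in this set, then one of its linear components has a period $(n_1,h_1)$ with $h_1>0$. We have $n_1>0$, as there are finitely many inputs of each size. So there is an $n_0$ such that, for every $m$, some input of size $n_0+mn_1$ has all its discrepancies at least $mh_1$. By Lemma~\ref{lem:lower}, $\delta$ grows linearly on these inputs.

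For $(3)\Rightarrow(1)$, suppose that $\delta$ is unbounded. We show by induction on $l\in[0,r]$ that there are patterns $w_1,\dots,w_l$ and a sequence $(u_k)$ along which all the following quantities tend to infinity:
$$\Delta_{w_i}(f(u_k),g_i(u_k))\ \text{ for } i\leq l,\qquad d(f(u_k),g_i(u_k))\ \text{ for } i>l.$$
The case $l=0$ is the hypothesis, and the case $l=r$ contradicts $(3)$.

To pass from $l-1$ to $l$, choose types for all the functions $f,g_1,\dots,g_r$, including the formulas for occurrences of $w_1,\dots,w_{l-1}$. Apply Proposition~\ref{prop:main} to $f$ and $g_l$, and let $w_l$ be the resulting pattern. If its discrepancy tends to infinity, we are done.

Otherwise $w_l$ is within reach. Given $h$, let $n$ be the corresponding weight. Apply Lemma~\ref{lem:stable} to each of the $r-1$ other quantities. For large $k$, this gives a set of nodes of $u_k$, of size bounded independently of $k$, that the flanks must avoid in order to keep these quantities at least $h$. The sites at our disposal have disjoint flanks and their number tends to infinity, so one of them avoids this set. The insertion at this site gives an input on which all $r$ quantities are at least $h$. Letting $h$ grow gives the required sequence.\qed

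\section{Computing the distance}

We can now prove our main result.

\begin{theorem}\label{thm:compute}
Let $T_1$ be a non-deterministic MSO transduction from trees to words, and let $T_2$ be a finite union of regular functions. Then $\dist(T_1,T_2)\in\N\cup\{\infty\}$ is computable.
\end{theorem}
\begin{proof}
We work on the annotated inputs of $T_1$. Then $T_1$ becomes a regular function $f$, and the functions in $T_2$ ignore the annotation. Split the domain of $f$ into regular parts, according to which of these functions are defined. If none is defined on some non-empty part, the answer is $\infty$. Otherwise we treat each part separately, so we have $f,g_1,\dots,g_r$ with the same domain.

We run two searches in parallel. The first one tests the bounds $k=0,1,2,\dots$ with Lemma~\ref{lem:fixed}, and returns the first bound that holds. The second one enumerates the tuples of patterns $w_1,\dots,w_r$, and returns $\infty$ if $h$ is unbounded in the semilinear set~\eqref{eq:semilinear}. By Theorem~\ref{thm:char}, exactly one of the two searches terminates.
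\end{proof}

\begin{theorem}\label{thm:twoway}
Given a 2NT $T_1$ and a finite-valued 2NT $T_2$, one can compute $\dist(T_1,T_2)$. In particular, the edit distance between finite-valued 2NTs is computable.
\end{theorem}
\begin{proof}
Say that a 2NT \emph{stutters} if some accepting run visits a configuration twice and produces a non-empty output in between. This is decidable, since reachability between configurations is MSO-definable. A stuttering transducer has arbitrarily long outputs on a single input. So $T_2$ does not stutter, and the answer is $\infty$ if $T_1$ does.

In a transducer that does not stutter, every output is produced by a run without repeated configurations. Such a run is described by annotating each input position with the transition taken there in each state. So both transducers are non-deterministic MSO transductions, and we conclude with Theorems~\ref{thm:decomp} and~\ref{thm:compute}.
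\end{proof}

Theorem~\ref{thm:compute} also applies to other approximate problems.

\begin{corollary}
The following quantities are computable.
\begin{enumerate}
\item The edit distance between two deterministic two-way transducers whose inputs are restricted to a given context-free language.
\item The supremum of the edit distances between two outputs of a non-deterministic MSO transduction on the same input.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, take derivation trees as inputs. The yield is a regular function, and MSO transductions are closed under composition \cite{CE}. For the second, compare two regular functions on inputs carrying two annotations.
\end{proof}

The restriction on $T_2$ cannot be dropped, even if we only ask whether the distance is finite.

\begin{proposition}
Given two 1NTs $T_1,T_2$, it is undecidable whether $\dist(T_1,T_2)<\infty$.
\end{proposition}
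\begin{proof}
Containment of 1NTs is undecidable \cite{Griffiths}. Let $\#$ be a fresh letter, and let $T_i'$ map $u_1\#\cdots u_n\#$ to the words $\#v_1\#\cdots v_n\#$ with $v_j\in T_i(u_j)$. If $T_1$ is contained in $T_2$, then $\dist(T_1',T_2')=0$. Otherwise take $v\in T_1(u)\setminus T_2(u)$. On input $(u\#)^n$, the pattern $\#v\#$ occurs $n$ times in some output of $T_1'$, and in no output of $T_2'$. By Lemma~\ref{lem:lower}, $\dist(T_1',T_2')=\infty$.
\end{proof}

\section{Conclusion}

We showed that containment up to an unknown number of edits is decidable for two-way transducers whenever the containing transducer is finite-valued, and that the optimal number of edits is computable. For regular functions on words and on trees, the distance is either bounded or linear, and in the second case counting a single pattern proves it.

Our argument gives no complexity bound, since we do not bound the length of the patterns that must be tried. It also uses the fact that each node is the origin of boundedly many output positions, so it does not apply to polyregular functions or to streaming transducers that copy their registers. Finally, we have bounded the changes to the output and left the origins free. The question of \cite{KM} on resynchronizing functional transducers concerns the opposite constraint, and we do not address it here.

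\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:fixed}}\label{ap:fixed}

Let $v,v'$ be words. A point $(i,j)\in\N^2$ is \emph{blocked} unless $i<|v|$, $j<|v'|$ and $v_{i+1}=v'_{j+1}$. It is \emph{final} if $i\geq|v|$ and $j\geq|v'|$. A \emph{free step} adds $(1,1)$ to a point that is not blocked. A \emph{paid step} adds $(1,0)$, $(0,1)$ or $(1,1)$ to any point. Then $d(v,v')\leq k$ if and only if some path with exactly $k$ paid steps leads from $(0,0)$ to a final point.

Let $o_1,\dots,o_k$ be a sequence of paid steps. A \emph{barrier} for it is a sequence of blocked points $b_0,\dots,b_k$ such that
$$b_0\in\N(1,1),\qquad b_t\in b_{t-1}+o_t+\N(1,1)\ \text{ for }t\in[1,k],\qquad b_k\text{ is not final.}$$
We claim that $d(v,v')>k$ if and only if each of the $3^k$ sequences has a barrier.

If $d(v,v')>k$, take free steps for as long as possible before and after each paid step. The points where we are blocked form a barrier. Conversely, suppose that a sequence has a barrier, and consider any path using this sequence. By induction on $t$, after $t$ paid steps the path is on the diagonal of $b_t$ and not beyond $b_t$, because free steps cannot leave a blocked point. So the path does not end at a final point.

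The existence of all these barriers can be expressed by guessing a bounded number of positions, comparing their labels, and imposing Presburger constraints on their indices and on the output lengths. By Lemma~\ref{lem:parikh}, we can decide whether some input $u$ satisfies $d(f(u),g_i(u))>k$ for all $i$.\qed

\subsection{Proof of Lemma~\ref{lem:extract}}\label{ap:ramsey}

We begin with the second item. Colour each pair $i<j$ by the type of $K_{i+1}\cdots K_j$. By Ramsey's theorem, we can group the $K_i$ into many consecutive contexts that all have the same idempotent type $e$.

Absorb the first of these contexts into $P$ and the last one into $S$, so that $[P]e=[P]$ and $e[S]=[S]$. Group the others three by three, and choose in each group a pair of positions with origins in the middle context. Each of the resulting marked types $\tau$ satisfies $e\tau e=\tau$. If $N$ is large enough, then $\ell$ of the groups agree on their two marked types and their two copies. Merge every other group into a neighbouring one, forgetting its marks. This changes no type, and gives a joint system.

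For the first item, the $N$ positions have at least $N/|C|$ distinct origins. Let $\rho\geq1$ bound the number of children of a node. Walk down from the root, always moving to a child whose subtree contains the most origins. While this number is at least $2$, each step divides it by at most $2\rho$. It therefore strictly decreases a number of times that tends to infinity with $N$. Cutting the branch at these steps gives a factorization $P\,K_1\cdots K_{N'}\,S$, with $N'$ large, in which each $K_i$ contains an origin. We conclude as above, with one mark in each group instead of two.\qed

\subsection{Proof of Lemma~\ref{lem:conj}}\label{ap:conj}

Let $c=|A|+|B|$. By the theorem of Fine and Wilf, $A^\omega$ and $B^\omega$ have no common factor of length $c$. Moreover $A'^\omega$ has the same factors as $A^\omega$, and $B'^\omega$ has the same factors as $B^\omega$.

Choose $m$ such that $a=m|A|$ and $b=m|B|$ are both at least $|C|+c$, and let $\pi=a+b+|C|$. Let $\xi$ be the bi-infinite word of period $\pi$ that reads $A^m$ on $[-a,0)$, then $B^m$ on $[0,b)$, then $C$. Define $\xi'$ in the same way from $A',B',C'$. By conjugacy, there is an $s\in[0,\pi)$ such that $\xi_t=\xi'_{t+s}$ for all $t$.

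If $c\leq s\leq a+b-c$, then $[s-a,s)$ and $[0,b)$ share $\min(s,a,b,a+b-s)\geq c$ indices. On these indices $\xi'$ reads a factor of both $A^\omega$ and $B^\omega$, which is impossible. So either $s<c$, or $s'=\pi-s$ satisfies $0<s'<|C|+c$.

In the second case we have $\xi_t=\xi'_{t-s'}$ for all $t$. The first $s'$ letters of $B^m$ are then the last $s'$ letters of $A'^m$, so $s'<c$. In both cases, a shift smaller than $c$ in absolute value maps $\xi$ to $\xi'$. Restricting it to the indices occupied by $C$ and $C'$ proves the lemma.\qed

\end{document}
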